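\documentclass[12pt]{article}
\usepackage{latexsym, amssymb, amsmath}

\newcommand{\Ri}{{\bf R}}
\newcommand{\divv}{\mathop{\rm div}}
\newcommand{\proof}{\noindent\mbox{\bf Proof} \hspace{5pt}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Positivity, plane waves and strong ellipticity}

\vspace{8mm}
{\large\bf Abstract}
\end{center}

\begin{quote}
Let $C$ be a bounded, measurable, real symmetric, positive-semidefinite
matrix function on $\Ri^d$. A theorem of ter Elst, Robinson and Zhu states
that strong ellipticity of $-\divv(C\nabla)$, local lower bounds on its heat
kernel and two-sided Gaussian bounds are all equivalent. We give a short
proof. The passage from the kernel to the coefficients, which is the converse
of Aronson's theorem, is obtained by comparing a positive function with its
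modulation by a plane wave of frequency $t^{-1/2}$.
\end{quote}

\noindent Keywords: Heat kernel, positive semigroup, lower bounds, strong ellipticity.

\noindent AMS Classification: 35J15, 35K08, 47D07.

\bigskip\bigskip

Heat kernel estimates for operators with measurable coefficients originate
with Nash \cite{Nash} and Aronson \cite{Aro}. Let $C=(c_{ij})$ be a symmetric
matrix of real $L_\infty$-functions on $\Ri^d$, with $C\geq0$ almost
everywhere, and set
\[
h(\varphi)=\int_{\Ri^d}dx\,\big(\nabla\varphi(x),C(x)\nabla\varphi(x)\big)
\]
for all complex-valued $\varphi\in W^{1,2}(\Ri^d)$. If $C$ is strongly
elliptic, i.e., if $C\geq\mu\,I$ almost everywhere for some $\mu>0$, then $h$
is closed and determines a positive self-adjoint operator $H=-\divv(C\nabla)$
on $L_2(\Ri^d)$. The Nash--Aronson theorem asserts that in this case
$e^{-tH}$ has a continuous kernel $K_t$ and there are $a_1,a_2,b_1,b_2>0$
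such that
\begin{equation}
a_1\,t^{-d/2}e^{-b_1|x-y|^2/t}\leq K_t(x\,;y)\leq a_2\,t^{-d/2}e^{-b_2|x-y|^2/t}
\label{e1}
\end{equation}
for all $x,y\in\Ri^d$ and $t>0$. Proofs can also be found in \cite{FaS} and
\cite{Dav}, Chapter~3.

Ter Elst, Robinson and Zhu \cite{ERZ} established the converse: a lower bound
near the diagonal for small $t$ already forces strong ellipticity. Their
proof adapts an argument of Carlen, Kusuoka and Stroock \cite{CKS}. They show
that the relaxation of $h$ is a Dirichlet form, extend its semigroup to
$L_\infty$, and use the submarkovian property and a family of cut-offs to
bound $h$ from below by non-local forms. Fourier transformation and a limit
$t\to0$ then give $h(\varphi)\geq\mu\,\|\nabla\varphi\|_2^2$. A second limit,
over plane waves of increasing frequency, converts this into a bound on $C$.
Robinson \cite{Rob}, Proposition~2.2, applied the same reasoning to locally
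bounded coefficients. We are not aware of any other proof.

The purpose of this note is to show that the intermediate steps can be
removed. We apply the semigroup at time $t$ directly to a localized plane wave
of frequency $t^{-1/2}$ and compare the wave with its modulus. One chain of
inequalities and one limit then give the bound on $C$. The argument takes
place entirely on $L_2$. It does not use the relaxed form, the submarkovian
property, the Fourier transform or any result of \cite{ERZ}. For the classical
direction we quote the Nash--Aronson theorem, exactly as in \cite{ERZ} and
\cite{Rob}.

\smallskip

Since $h$ need not be closable we first recall how the operator is defined.
For $\varepsilon>0$ let $H_\varepsilon$ be the operator of the closed form
$h_\varepsilon(\varphi)=h(\varphi)+\varepsilon\,\|\nabla\varphi\|_2^2$ on
$W^{1,2}(\Ri^d)$. These forms decrease as $\varepsilon\downarrow0$. Hence the
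$H_\varepsilon$ have a positive self-adjoint strong resolvent limit $H_0$
(\cite{Kat}, Theorem~VIII.3.11), called the {\bf viscosity operator}. The
contraction $S_t=e^{-tH_0}$ is the strong limit of the positivity preserving
operators $e^{-tH_\varepsilon}$, so it preserves positivity. Its distribution
kernel $K_t$ is therefore a positive Radon measure on $\Ri^d\times\Ri^d$, and
\[
(\psi,S_t\varphi)=\int dK_t(x\,;y)\,\overline{\psi(x)}\,\varphi(y)
\]
for all $\varphi,\psi\in C_c^\infty(\Ri^d)$. A lower bound on $K_t$ by a
function is understood as an inequality between measures. If $K_t$ has a
density this is the usual inequality almost everywhere, but we do not assume
that a density exists.

The main theorem of \cite{ERZ} is the following.

\begin{thm}\label{t1}
The following conditions on $C$ and the kernel $K$ of $S$ are equivalent.
\begin{itemize}
\item[\rm\bf I.]
$C\geq\mu\,I$ almost everywhere for some $\mu>0$.
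\item[\rm\bf II.]
There exist $a,r>0$ such that $K_t\geq a\,t^{-d/2}$ on the set
$\{(x,y):|x-y|\leq r\,t^{1/2}\}$ whenever $0<t\leq1$.
\item[\rm\bf III.]
Each $K_t$ is a bounded function and the Gaussian bounds $(\ref{e1})$ hold.
\end{itemize}
\end{thm}

If Condition~I is valid then
$h\leq h_\varepsilon\leq(1+\varepsilon\mu^{-1})\,h$. Hence
\[
\big(I+(1+\varepsilon\mu^{-1})H\big)^{-1}\leq(I+H_\varepsilon)^{-1}\leq(I+H)^{-1}
\]
and $H_0=H$. So I$\Rightarrow$III is the Nash--Aronson theorem. Next,
III$\Rightarrow$II holds with $r=1$ and $a=a_1e^{-b_1}$.

For II$\Rightarrow$I we need one preliminary remark. Since
$1-e^{-t\lambda}\leq t\lambda$ the spectral theorem gives
$\|\psi\|_2^2-(\psi,e^{-tH_\varepsilon}\psi)\leq t\,h_\varepsilon(\psi)$.
Letting $\varepsilon\to0$ one finds
\begin{equation}
\|\psi\|_2^2-(\psi,S_t\psi)\leq t\,h(\psi)
\label{e2}
\end{equation}
for all $\psi\in W^{1,2}(\Ri^d)$ and $t>0$.

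\bigskip

\noindent{\bf End of proof of Theorem~\ref{t1}}\hspace{8pt}
Assume Condition~II. Fix a unit vector $\xi\in\Ri^d$ and a non-negative
$\varphi\in C_c^\infty(\Ri^d)$. For $0<t\leq1$ set
\[
\psi(x)=e^{it^{-1/2}\xi\cdot x}\,\varphi(x)\;.
\]
Then $\nabla\psi=e^{it^{-1/2}\xi\cdot x}(\nabla\varphi+it^{-1/2}\varphi\,\xi)$.
The cross terms in $h(\psi)$ cancel because $C$ is real and symmetric, so
\begin{equation}
t\,h(\psi)=t\,h(\varphi)+\int dx\,\varphi(x)^2\,(\xi,C(x)\xi)\;.
\label{e3}
\end{equation}
Moreover, $\|\psi\|_2^2=\|\varphi\|_2^2\geq(\varphi,S_t\varphi)$ by
contractivity, and $(\psi,S_t\psi)$ is real by self-adjointness. Therefore
(\ref{e2}) gives
\begin{align}
t\,h(\psi)
&\geq(\varphi,S_t\varphi)-(\psi,S_t\psi)\nonumber\\[3pt]
&=\int dK_t(x\,;y)\,\varphi(x)\,\varphi(y)\,
   \Big(1-\cos\big(t^{-1/2}\xi\cdot(x-y)\big)\Big)\label{e4}\\[3pt]
&\geq a\int_{|z|<r}dz\,(1-\cos\xi\cdot z)\int dx\,\varphi(x)\,\varphi(x-t^{1/2}z)\;.
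\nonumber
\end{align}
In the last step we discarded the region $|x-y|\geq r\,t^{1/2}$, as the
integrand and the measure are non-negative, applied Condition~II and
substituted $y=x-t^{1/2}z$.

Now let $t\to0$. The inner integral tends to $\|\varphi\|_2^2$ uniformly for
$|z|<r$. Hence (\ref{e3}) and (\ref{e4}) yield
\[
\int dx\,\varphi(x)^2\,(\xi,C(x)\xi)\geq\mu\,\|\varphi\|_2^2
\qquad\mbox{with}\qquad
\mu=a\int_{|z|<r}dz\,(1-\cos\xi\cdot z)>0\;.
\]
By rotation invariance $\mu$ does not depend on $\xi$. Finally let $x_0$ be a
Lebesgue point of $C$, take $\|\varphi\|_2=1$, replace $\varphi(x)$ by
$\delta^{-d/2}\varphi(\delta^{-1}(x-x_0))$ and let $\delta\to0$. Then
$(\xi,C(x_0)\xi)\geq\mu$ for every unit vector $\xi$. Since almost every point
is a Lebesgue point, Condition~I follows.\hfill$\Box$

\bigskip

Each ingredient of this proof is familiar. The estimate (\ref{e2}) is also the
first step in \cite{ERZ}, following \cite{CKS}. Testing on localized plane
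waves is the standard way to deduce ellipticity from a G{\aa}rding inequality
(\cite{Fol}, Theorem~7.17), and it is the last step in \cite{ERZ}. The
comparison of $(\psi,S_t\psi)$ with $(|\psi|,S_t|\psi|)$ underlies the first
Beurling--Deny criterion (\cite{Dav}, Section~1.3). The integral in (\ref{e4})
also resembles the expression defining the symbol of a Markov process (see
\cite{ScS}).

The simplification comes from combining these ingredients at the frequency
$t^{-1/2}$. The phase then varies by an amount of order one across the region
in which $K_t$ is bounded below, so the difference in (\ref{e4}) does not
vanish as $t\to0$. Moreover, the comparison with $\varphi=|\psi|$ produces a
non-negative integrand directly, which is why no information about the action
of $S$ on $L_\infty$ is required.

\smallskip

The same calculation applies locally, along a single sequence of times, and
to an arbitrary profile. For radial profiles and bounds valid on all of
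$\Ri^d\times\Ri^d$ the next statement recovers the constant found in the proof
of \cite{Rob}, Proposition~2.2.

\begin{prop}\label{p2}
Let $U\subseteq\Ri^d$ be open and $\rho\colon\Ri^d\to[0,\infty)$ measurable.
Suppose that $K_t(x\,;y)\geq t^{-d/2}\rho(t^{-1/2}(x-y))$ on $U\times U$ for
all $t$ in a sequence tending to zero. Then
\[
(\xi,C(x)\xi)\geq\frac12\int dz\,\rho(z)\,(\xi\cdot z)^2
\]
for almost all $x\in U$ and all $\xi\in\Ri^d$.
\end{prop}
\proof
Take $0\leq\varphi\in C_c^\infty(U)$ and any $\xi\in\Ri^d$. Then (\ref{e3})
is unchanged and, for $t$ in the sequence, (\ref{e4}) holds with
$a\int_{|z|<r}dz$ replaced by $\int dz\,\rho(z)$. Pass to the limit with
Fatou's lemma and concentrate $\varphi$ as before. This gives
\[
(\xi,C(x_0)\xi)\geq\int dz\,\rho(z)\,(1-\cos\xi\cdot z)
\]
at each Lebesgue point $x_0\in U$ of $C$. Now replace $\xi$ by $s\,\xi$,
divide by $s^2$ and let $s\to0$, using Fatou's lemma once more.\hfill$\Box$

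\bigskip

Finally, the factor $1/2$ is optimal. If $C$ is constant and invertible then
$K_t(x\,;y)=t^{-d/2}\rho(t^{-1/2}(x-y))$, where $\rho$ is the centred Gaussian
density with covariance $2\,C$, and the inequality of Proposition~\ref{p2} is
an equality.

\begin{thebibliography}{ERZ0}

\bibitem[Aro]{Aro}
{\sc Aronson, D.G.}, Bounds for the fundamental solution of a parabolic
equation. {\em Bull.\ Amer.\ Math.\ Soc.} {\bf 73} (1967), 890--896.

\bibitem[CKS]{CKS}
{\sc Carlen, E.A., Kusuoka, S. {\rm and} Stroock, D.W.}, Upper bounds for
symmetric Markov transition functions. {\em Ann.\ Inst.\ H. Poincar\'e
Probab.\ Statist.} {\bf 23} (1987), 245--287.

\bibitem[Dav]{Dav}
{\sc Davies, E.B.}, {\em Heat kernels and spectral theory}. Cambridge Tracts
in Mathematics 92. Cambridge University Press, Cambridge, 1989.

\bibitem[ERZ]{ERZ}
{\sc Elst, A.F.M. ter, Robinson, D.W. {\rm and} Zhu, Y.}, Positivity and
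strong ellipticity. {\em Proc.\ Amer.\ Math.\ Soc.} {\bf 134} (2006),
707--714. arXiv:math/0601347.

\bibitem[FaS]{FaS}
{\sc Fabes, E.B. {\rm and} Stroock, D.W.}, A new proof of Moser's parabolic
Harnack inequality using the old ideas of Nash. {\em Arch.\ Rational Mech.\
Anal.} {\bf 96} (1986), 327--338.

\bibitem[Fol]{Fol}
{\sc Folland, G.B.}, {\em Introduction to partial differential equations}.
Mathematical Notes 17. Princeton University Press, Princeton, 1976.

\bibitem[Kat]{Kat}
{\sc Kato, T.}, {\em Perturbation theory for linear operators}. Second
edition. Springer-Verlag, Berlin, 1984.

\bibitem[Nas]{Nash}
{\sc Nash, J.}, Continuity of solutions of parabolic and elliptic equations.
{\em Amer.\ J. Math.} {\bf 80} (1958), 931--954.

\bibitem[Rob]{Rob}
{\sc Robinson, D.W.}, Gaussian bounds, strong ellipticity and uniqueness
criteria, 2014. arXiv:1401.0360.

\bibitem[ScS]{ScS}
{\sc Schilling, R.L. {\rm and} Schnurr, A.}, The symbol associated with the
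solution of a stochastic differential equation. {\em Electron.\ J. Probab.}
{\bf 15} (2010), 1369--1393.

\end{thebibliography}

\end{document}
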